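# Full completeness by double glueing: additives, units and exponentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schalk and Steele obtained fully complete models of unit-free multiplicative linear logic from compact closed categories with biproducts. They asked for an equally general theorem for multiplicative-additive linear logic (MALL), matching the proof nets of Hughes and van Glabbeek. We prove such a theorem, over any nontrivial semiring of scalars, with or without Mix, and including the multiplicative units. We also show that the only previous non-game full completeness theorem for MALL, for double-glued hypercoherences, is false. A related example refutes the single switching cycle conjecture. Finally, we characterise proofs with exponentials: they are exactly the weighted relations that survive when the interval $[0,1]$ in the definition of probabilistic coherence spaces is replaced by an arbitrary subset.

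## 1. Introduction

A model is *fully complete* [AJ] if every morphism between formulas, or every uniform family of such morphisms, denotes a proof.

### Previous results

For unit-free multiplicative linear logic there are many fully complete models that do not use games, for example those of Loader [Lo] and Tan [Ta]. Schalk and Steele [SS] proved that Hyland–Tan double glueing $\mathbf G$ produces one from every compact closed category with biproducts satisfying a mild condition, *feeble full completeness*. Their variant with Mix works exactly when the scalars are zero-sum-free. The recent theorems for profunctors [TAH] and Chu spaces [DHPP] are also unit-free and multiplicative.

Abramsky and Melliès [AM] treated MALL with concurrent games, and Melliès [Me] treated propositional linear logic with asynchronous games. Both use quotients of strategies. The one non-game theorem for MALL is due to Blute, Hamano and Scott [BHS]. It states that every dinatural transformation between definable functors on $\mathbf G(\mathbf{HCoh})$, the double glueing of Ehrhard's hypercoherences [E1], denotes a proof.

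Schalk and Steele close their paper by asking for a MALL theorem as general as their multiplicative one, and for one matching Hughes–van Glabbeek proof nets [HvG].

A separate line of work proves *denotational completeness* by adding auxiliary monoids or phase spaces to a model and quantifying over them [Gi, St, BE, E2].

### New results

In this paper MALL includes $1$ and $\bot$, but not $\top$ and $0$. Section 2 defines a double glueing $\mathbf T_F\mathbb C$ in the style of Hyland and Schalk [HS]. Its focus $F$ is the least set of polynomials closed under generic multilinear forms of arity at most two. The definition mentions neither formulas nor proofs.

**Theorem A.** Let $\mathbb C$ be a feebly fully complete compact closed category with finite biproducts, whose scalars satisfy $0\ne1$.

1. For every MALL sequent $\Gamma$, every dinatural transformation $1\to ⅋\Gamma$ in $\mathbf T_F\mathbb C$ denotes a cut-free proof of $\Gamma$.
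2. If $\Gamma$ is unit-free, denotation is a bijection from the Hughes–van Glabbeek proof nets on $\Gamma$ to these transformations.
3. Both statements hold for MALL+Mix when $F$ is replaced by its variant $F^{\rm mix}$.

The hypothesis is that of [SS]. It covers relations, finite-dimensional vector spaces over any field, finite-dimensional Hilbert spaces, and matrices over any nontrivial commutative semiring.

**Theorem B.**

1. There is a unit-free MALL sequent with a dinatural transformation in $\mathbf G(\mathbf{HCoh})$ that denotes no proof, even with Mix. Thus the main theorem of [BHS] is false.
2. The single switching cycle conjecture of [HvG], recalled in §4.2, is false.

To my knowledge, Theorem A therefore gives the first non-game fully complete models of MALL, apart from those built from its own syntax.

For the exponentials we use the model of $[0,\infty]$-weighted relations. Each set $F\subseteq[0,1]$ defines an orthogonality $\langle x,y\rangle\in F$. Given closed sets for the atoms, it assigns a set of vectors $A_F$ to each formula $A$.

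**Theorem C.** Consider propositional linear logic without $\top$ and $0$, with countably many atoms, each given a nonempty countable web. A vector $x\in[0,\infty]^{|A|}$ denotes a proof of $A$ if and only if $x\in A_F$ for every $F\subseteq[0,1]$ and every interpretation of the atoms by closed sets.

Moreover, for each countable $K\subseteq[0,\infty)$ there are a single $F$ and a single interpretation of the atoms such that, for all $A$, every vector in $A_F$ with entries in $K$ denotes a proof.

Unlike the earlier denotational completeness theorems, this needs no auxiliary monoid.

Reading a proof back from its action on generic arguments is an old idea [BS]. The general plan of §5 follows [Ok, Gi, St]. The examples of §4 were suggested by Berry's Gustave function and by classical processes without causal order [BW].

## 2. The construction

We use the one-sided sequent calculus with implicit exchange. Mix infers $\vdash\Gamma,\Delta$ from $\vdash\Gamma$ and $\vdash\Delta$. In §§2–4, proofs are cut-free with atomic axioms, which loses no denotations.

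Let $\mathbb C$ be compact closed with finite biproducts. Its scalars $S=\mathbb C(I,I)$ form a commutative semiring, and we assume $0\neq1$.

### 2.1 The focus

Take countably infinitely many *gates* of each arity $r\in\{0,1,2\}$. A gate $k$ of arity $r$ has one variable $z_{k,\alpha}$ for each *outcome* $\alpha\in\{0,1\}^r$. Let $Z$ be the set of all these commuting variables.

**Definition.** $F\subseteq S[Z]$ is the least set that contains
$$z_k,\qquad z_{k,0}f_0+z_{k,1}f_1,\qquad \sum_{a,b\in\{0,1\}}z_{k,ab}\,f_a\,g_b$$
for all gates $k$ of arity $0$, $1$, $2$ respectively, and all $f_0,f_1,g_0,g_1\in F$. The set $F^{\rm mix}$ is the least set closed under these operations and under binary products.

In §§2–3, $F$ stands for either set, and "proof" refers to the corresponding logic.

### 2.2 The category

Let $\mathbb C[Z]$ have the objects of $\mathbb C$. Its morphisms $A\to B$ are polynomials in $Z$ with coefficients in $\mathbb C(A,B)$. It is again compact closed with biproducts.

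A *vector* of $A$ is a morphism $I\to A$ in $\mathbb C[Z]$. Vectors $x$ of $A$ and $y$ of $A^*$ have a pairing $\langle x,y\rangle\in S[Z]$. For a set $U$ of vectors of $A$, put
$$U^\perp=\{y:\langle x,y\rangle\in F\text{ for all }x\in U\}.$$
Call $U$ *closed* if $U=U^{\perp\perp}$.

The objects of $\mathbf T_F\mathbb C$ are pairs $(A,U)$ with $U$ closed. Elements of $U$ are *values* and elements of $U^\perp$ are *covalues*. A morphism $(A,U)\to(B,V)$ is a morphism $f$ **of $\mathbb C$** with $fU\subseteq V$. Put
$$(A,U)^\perp=(A^*,U^\perp),\qquad 1=(I,\{1\}^{\perp\perp}),$$
$$(A,U)\otimes(B,V)=(A\otimes B,\{u\otimes v:u\in U,v\in V\}^{\perp\perp}),$$
$$(A,U)\,\&\,(B,V)=(A\oplus B,\,U\times V).$$
Define $\bot=(I,F)$, $⅋$ and $\oplus$ by duality.

This is the tight category of [HS] for the orthogonality with focus $F$ on $\mathbb C[Z]$, restricted to constant morphisms. All structure maps are constant. So it is $*$-autonomous with binary products and coproducts, and the faithful forgetful functor to $\mathbb C$ preserves this structure. If $F$ is closed under products, the identity is a morphism $\bot\to1$, which interprets Mix.

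A form is orthogonal to all $u\otimes v$ exactly when its transpose sends $U$ into $V^\perp$. Hence replacing $U$ or $V$ by its closure does not change $\{u\otimes v\}^\perp$. It follows that
$$x\text{ is a value of }A_1⅋\cdots⅋A_n\iff\langle x,y_1\otimes\cdots\otimes y_n\rangle\in F\text{ for all covalues }y_i\text{ of }A_i.\tag{1}$$
Here each $y_i$ may be restricted to any set whose closure is the set of covalues.

### 2.3 Linkings

A *resolution* of $\Gamma$ is obtained by deleting one argument subtree of each $\&$ and $\oplus$. A *linking* is a resolution together with a partition of its literal leaves into dual pairs, called *links*. Let $L(\Gamma)$ be the finite set of linkings.

Each linking $\lambda$ denotes a dinatural transformation $[\![\lambda]\!]$ in $\mathbb C$, built from units of the compact structure, symmetries and injections. For $x\in S^{L(\Gamma)}$ put $[\![x]\!]=\sum_\lambda x_\lambda[\![\lambda]\!]$.

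A proof $\pi$ determines $\operatorname{net}(\pi)\in S^{L(\Gamma)}$ as follows.

- The axiom and $1$ rules give the unique linking.
- The $⅋$, $\bot$ and $\oplus$ rules reindex linkings.
- The $\&$ rule adds the nets of its premises.
- The $\otimes$ and Mix rules take their product $(x_1\otimes x_2)_{\lambda_1\cup\lambda_2}=(x_1)_{\lambda_1}(x_2)_{\lambda_2}$.

The coefficients of $\operatorname{net}(\pi)$ are $0$ or $1$, and $[\![\pi]\!]=[\![\operatorname{net}\pi]\!]$. For unit-free sequents, the supports of these nets are exactly the proof nets of [HvG]. They represent proofs modulo rule commutation, with or without Mix [GH].

*Feeble full completeness* says that every dinatural transformation in $\mathbb C$ from $I$ to a unit-free multiplicative formula is a linear combination of linkings. It holds whenever $I$ is a separator [SS, §2.4].

**Lemma 1.** If $\mathbb C$ is feebly fully complete, every dinatural transformation $\tau:1\to⅋\Gamma$ in $\mathbf T_F\mathbb C$ equals $[\![x]\!]$ for some $x\in S^{L(\Gamma)}$.

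*Proof.* Let $A^{\max}$ be $A$ with all vectors as values. The identity is a morphism $(A,U)\to A^{\max}$. Dinaturality along these identities shows that the components of $\tau$ depend only on the underlying objects. Every $f:A\to B$ is a morphism $A^{\max}\to B^{\max}$, so $\tau$ is dinatural in $\mathbb C$.

In $\mathbb C$, the functor $⅋\Gamma$ is naturally the biproduct, over all resolutions, of the tensor products of their literals. Apply feeble full completeness to each component of $\tau$. A component with no literals is a family of scalars, which is constant by dinaturality along zero maps. ∎

## 3. Proof of Theorem A

We test $[\![x]\!]$ against one well-chosen covalue of each formula. The resulting polynomial lies in $F$, and its construction from gates will give a proof.

### 3.1 Terms

Every element of $F$ is the value $[t]$ of a *term*
$$t::=k\mid k(t_0,t_1)\mid k(t_0,t_1;s_0,s_1)\mid t\cdot s,$$
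where products occur only for $F^{\rm mix}$.

A *run* starts at the root of a term. At a gate it chooses an outcome and continues in the selected arguments: $t_a$ for outcome $a$, and both $t_a$ and $s_b$ for outcome $ab$. At a product it continues in both factors. The monomial of a run is the product of the variables it chooses, and $[t]$ is the sum of these monomials.

Call $t$ *linear* if no run meets the same gate twice. A linear term has the following properties.

- Its subterms are linear, and its root gate, if any, does not occur in its arguments.
- The two sides of a binary gate or of a product have no gate in common.
- $[t]$ is a nonempty sum of distinct nonconstant monomials, each with coefficient $1$.
- Every variable of every gate of $t$ occurs in $[t]$.

The next lemma deals with possible cancellation in $S$.

**Lemma 2.** If every monomial of $[t]$ has total degree at most one in the variables of each gate, then $t$ is linear.

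*Proof.* Let $\rho$ assign an outcome to every gate. Exactly one run follows $\rho$. Setting the variables not selected by $\rho$ to zero shows that the monomial of this run has coefficient $1$ in $[t]$. By hypothesis, the run repeats no gate.

Now suppose some run repeats a gate. Traverse it in preorder until it first arrives at a gate for the second time. The earlier choices concern distinct gates, so they extend to some $\rho$. The run following $\rho$ then repeats a gate, a contradiction. ∎

### 3.2 Probes

*Names* are positive integers. For each ordered pair of names, reserve a nullary *link gate* with variable $z_{mn}$, leaving infinitely many nullary gates unreserved.

We define *probes* for a formula, and their *plays*, by recursion.

| Formula | A probe consists of | A play consists of |
|---|---|---|
| literal | a name | that name |
| $1$ | a nullary gate | its outcome |
| $\bot$ | a unary gate | an outcome |
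| $B_0\,\&\,B_1$ | a unary gate and probes $p_a$ for $B_a$ | an outcome $a$ and a play of $p_a$ |
| $B\otimes C$ | a binary gate, probes $p_0,p_1$ for $B$ and $q_0,q_1$ for $C$ | an outcome $ab$ and plays of $p_a$ and $q_b$ |
| $B⅋C$ | probes $p$ for $B$ and $q$ for $C$ | a play of each |
| $B\oplus C$ | probes $p$ for $B$ and $q$ for $C$ | a play of one of them |

The gate listed in a row is the *head* of the probe. A probe $p$ for a sequent consists of one *top-level* probe for each formula, and a play of $p$ consists of a play of each. We require all names in $p$ to be distinct, and all gates in $p$ to be distinct and unreserved.

A play $\sigma$ determines a resolution and names its literal leaves. Every resolution arises from some play. If $\lambda$ is a linking with the same resolution as $\sigma$, let $M(\sigma,\lambda)$ be the product of

- the variables of the outcomes chosen by $\sigma$, and
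- one factor $z_{mn}$ for each link of $\lambda$, where $m$ names its positive end and $n$ its negative end.

For $x\in S^{L(\Gamma)}$, define
$$\Phi(x,p)=\sum_{\sigma,\lambda}x_\lambda\,M(\sigma,\lambda),$$
summing over pairs with the same resolution.

For example, the cyclic linking on $X\otimes X^\perp$ gives $\sum z_{k,ab}\,z_{m_an_b}$. The obstruction to membership in $F$ is that the matrix $(z_{m_an_b})$ does not factor as $(f_ag_b)$.

A variable *belongs* to a subprobe $q$ if it is a variable of a gate in $q$, or is $z_{mn}$ with $m$ or $n$ a name in $q$. Every play of $q$ reaches a unit or a literal. Therefore
$$M(\sigma,\lambda)\text{ contains a variable belonging to }q\iff\sigma\text{ enters }q.\tag{2}$$
So $M(\sigma,\lambda)$ determines the subprobes entered and the outcomes chosen. It thus determines $\sigma$, and then its link variables determine $\lambda$. Hence there is no cancellation in $\Phi(x,p)$, and
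$$x\mapsto\Phi(x,p)\text{ is injective.}\tag{3}$$
Each monomial of $\Phi(x,p)$ has degree at most one in the variables of each gate.

### 3.3 Factorisation

Call a formula of $\Gamma$ *reducible for $x$* if it is a $⅋$, or if it is a $\oplus$ at which all linkings in the support of $x$ choose the same side.

In the next two lemmas, assume that $\Phi(x,p)=[t][s]$, where $t$ and $s$ are linear terms with no gate in common.

**Lemma 3.** Let $q$ be the top-level probe of a formula that is not reducible. Then the variables of $\Phi(x,p)$ belonging to $q$ all occur in $[t]$, or all occur in $[s]$.

*Proof.* Call two distinct variables of $\Phi(x,p)$ *exclusive* if no monomial contains both. A variable of $[t]$ and a variable of $[s]$ are never exclusive. So it suffices to show that the occurring variables that belong to $q$ are connected under exclusivity.

If the formula is a literal, every monomial contains exactly one of these variables, so they are pairwise exclusive.

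Suppose $q$ has a head $h$. Then $h$ occurs in $t$ or $s$, so all its variables occur. They are pairwise exclusive. Any other variable belonging to $q$ belongs to an immediate subprobe $q'$. Some outcome of $h$ does not enter $q'$. By (2), the variable of that outcome is exclusive with the given variable.

Finally, suppose the formula is a $\oplus$. Both sides are used, so both immediate subprobes have occurring variables. No play enters both. Thus these two nonempty sets of variables are disjoint, and each member of one is exclusive with each member of the other. ∎

**Lemma 4.** Let $\Gamma=\Gamma_1,\Gamma_2$ and $p=(p_1,p_2)$. Suppose no variable of $[t]$ belongs to $p_2$, and no variable of $[s]$ belongs to $p_1$. Then $x=x_1\otimes x_2$ for some $x_1,x_2$ with $\Phi(x_1,p_1)=[t]$ and $\Phi(x_2,p_2)=[s]$.

*Proof.* No occurring variable belongs to both $p_1$ and $p_2$. So no linking in the support of $x$ has a link between $\Gamma_1$ and $\Gamma_2$, and
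$$[t][s]=\sum_{\lambda_1,\lambda_2}x_{\lambda_1\cup\lambda_2}\,\Phi(\lambda_1,p_1)\,\Phi(\lambda_2,p_2).$$
Regard both sides as polynomials in the variables belonging to $p_2$. Take the coefficient of a monomial of $[s]$. On the left we get $[t]$. On the right we get a linear combination of the $\Phi(\lambda_1,p_1)$. Thus $[t]=\Phi(x_1,p_1)$ for some $x_1$, and symmetrically $[s]=\Phi(x_2,p_2)$.

Now $\Phi(x_1\otimes x_2,p)=\Phi(x,p)$, and (3) gives $x=x_1\otimes x_2$. ∎

### 3.4 Reading back a proof

**Proposition 5.** If $\Phi(x,p)\in F$, then $x=\operatorname{net}(\pi)$ for a proof $\pi$ of $\Gamma$.

*Proof.* We use induction on the number of symbols in $\Gamma$. By Lemma 2, $\Phi(x,p)=[t]$ with $t$ linear. In particular $x\ne0$ and $\Gamma$ is nonempty.

If some formula is reducible, regard $x$ as a combination of linkings on the premise of the corresponding $⅋$ or $\oplus$ rule. The polynomial is unchanged. Apply the induction hypothesis and then the rule. From now on, assume no formula is reducible.

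Suppose $t$ is a product. Lemma 3 divides $\Gamma$ into two parts. Both are nonempty, because both factors are nonconstant. Apply Lemma 4, the induction hypothesis and Mix.

Otherwise $t$ has a root gate $k$, and every monomial of $\Phi(x,p)$ contains a variable of $k$. We claim that these variables belong to no proper subprobe $q'$ of a top-level probe $q$. By (2), it suffices to find a monomial whose play does not enter $q'$.

If $q$ is a probe for a $\oplus$, such a monomial exists because both sides are used. Otherwise $q$ has a head. This head occurs in $t$, so all its outcomes occur, including one that avoids $q'$. This proves the claim.

Consequently $k$ is either the head of a top-level probe or the link gate of two top-level literals. There are four cases.

**$k$ is nullary.** Then $\Phi(x,p)=z_k$. By (2), $z_k$ belongs to every top-level probe. So $\Gamma$ is $1$ or $X,X^\perp$, and $x$ is its unique linking with coefficient $1$.

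**$k$ is the head for $\bot$.** The coefficient of $z_{k,0}$ is $[t_0]\in F$. It is also the polynomial of $x$ on the sequent with this $\bot$ deleted. Apply induction and the $\bot$ rule.

**$k$ is the head for $B_0\,\&\,B_1$.** The coefficient of $z_{k,a}$ is $[t_a]\in F$. It is also the polynomial of the part of $x$ that selects $B_a$. Apply induction twice and the $\&$ rule.

**$k$ is the head for $B\otimes C$.** Write $\Gamma=B\otimes C,\Delta$, and let $r$ be the probe for $\Delta$. Regard $x$ as a combination of linkings on $B,C,\Delta$. Comparing coefficients of $z_{k,ab}$ gives
$$[t_a][s_b]=\Phi\bigl(x,(p_a,q_b,r)\bigr)\qquad(a,b\in\{0,1\}).$$
The equation for $ab=10$ shows that no variable of $[s_0]$ belongs to $p_0$. The equation for $ab=01$ shows that no variable of $[t_0]$ belongs to $q_0$.

Apply Lemma 3 to the equation for $ab=00$ and to each formula of $\Delta$. This splits $\Delta$ into $\Delta_1$, whose variables occur in $[t_0]$, and $\Delta_2$, whose variables occur in $[s_0]$. Lemma 4 now applies to the sequents $B,\Delta_1$ and $C,\Delta_2$. It gives $x=x_1\otimes x_2$, where $x_1$ and $x_2$ have polynomials $[t_0]$ and $[s_0]$ in $F$. Apply induction twice and the $\otimes$ rule. ∎

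### 3.5 Probes are covalues

Choose a probe $p$ for $\Gamma$, with names at most $d$. Interpret every atom by
$$\mathcal X=\bigl(I^{\oplus d},\{e_1,\dots,e_d\}^{\perp\perp}\bigr),$$
where the $e_n$ are the injections. Each subprobe $q$, for a formula $A$, defines a covalue $\hat q$ of $A$ by recursion.

- For a positive literal named $m$, take $(z_{mn})_{n\le d}$. Its pairing with $e_n$ is $z_{mn}\in F$.
- For a negative literal named $n$, take $e_n$.
- For $1$, take $z_k\in F$.
- For $\bot$, take $z_{k,0}+z_{k,1}$. It sends $f\in F$ to $z_{k,0}f+z_{k,1}f\in F$.
- For $\&$, take $(z_{k,0}\hat p_0,\,z_{k,1}\hat p_1)$. Its pairing with a value $(u_0,u_1)$ is $\sum_a z_{k,a}\langle u_a,\hat p_a\rangle\in F$.
- For $\otimes$, take $\sum z_{k,ab}\,\hat p_a\otimes\hat q_b$. It suffices to test products $u\otimes v$ of values, and these give $\sum z_{k,ab}\langle u,\hat p_a\rangle\langle v,\hat q_b\rangle\in F$.
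- For $⅋$, take the tensor product of the two covalues. For $\oplus$, take their pair.

Let $\hat p$ be the tensor product of the top-level covalues. It expands as a sum over plays, and a link between the names $m$ and $n$ contributes $z_{mn}$. Hence
$$\langle[\![x]\!]_{\mathcal X},\hat p\rangle=\Phi(x,p).\tag{4}$$

Now let $\tau$ be dinatural. Lemma 1 gives $\tau=[\![x]\!]$. By (1) and (4), $\Phi(x,p)\in F$. By Proposition 5, $\tau$ denotes a proof.

Conversely, every proof denotes a family of morphisms of $\mathbf T_F\mathbb C$. This family is dinatural because it is so in $\mathbb C$. Finally, (3) and (4) show that distinct nets have distinct denotations. This proves Theorem A. ∎

## 4. Proof of Theorem B

### 4.1 Double-glued hypercoherences are not fully complete

Let $X$ be an atom. Let $\Gamma$ consist of the following seven formulas, where subscripts only label occurrences:
$$E=(X\,\&_u\,X)\otimes(X\,\&_v\,X),\qquad X^\perp,\qquad N=X^\perp\otimes(X_a^\perp\otimes X_b^\perp\otimes X_c^\perp\otimes X_d^\perp),$$
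$$P_i=(X\,\&_i\,X)\oplus X\qquad(i=a,b,c,d).$$

A valuation $\rho=(u,v,a,b,c,d)\in\{0,1\}^6$ chooses an argument of each $\&$. Writing $\bar a=1-a$, put
$$W=\bar a b,\qquad Q_a=u\bar b\bar c\bar d,\qquad Q_b=\bar u\,acd,\qquad Q_c=vW,\qquad Q_d=\bar vW.$$
Define a linking $\lambda(\rho)$ as follows.

- In $E$, select the leaves chosen by $u$ and $v$. If $W=0$, link the $u$-leaf to the first leaf of $N$, and the $v$-leaf to the lone $X^\perp$. If $W=1$, interchange these two targets.
- In $P_i$, select the right summand if $Q_i=1$. Otherwise select the leaf of $\&_i$ chosen by $\rho$. Link the selected leaf to $X_i^\perp$.

Let $\theta=\{\lambda(\rho):\rho\in\{0,1\}^6\}$. The graph of each linking is a tree.

At most one $Q_i$ equals $1$, the function $Q_i$ does not involve the bit $i$, and $W=Q_c+Q_d$. Therefore
$$\text{changing a bit whose }\&\text{ is absent from }\lambda(\rho)\text{ does not change }\lambda(\rho).\tag{5}$$

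**Lemma 6.** $\theta$ is not the net of a proof, even with Mix.

*Proof.* Consider the last rule of such a proof. It is not Mix, because the linkings are connected. It is not a $\oplus$ rule, because no $Q_i$ is constant. It does not introduce $E$, because the lone $X^\perp$ is linked to each factor of $E$ in some linking.

If it introduces $N$, the links force $E$ and the lone $X^\perp$ into the first premise, and all the $P_i$ into the second. Then $\theta$ is a product of two sets of linkings. But $\theta$ contains a linking with the $W=0$ wiring, and one that selects the right summand of $P_c$, and none that does both. ∎

For a bit $w$ and $e\in\{0,1\}$, let $\Gamma^{w=e}$ be obtained by replacing $\&_w$ with its argument $e$. Put $\theta^{w=e}=\{\lambda(\rho):\rho(w)=e\}$. By (5), these are exactly the linkings of $\theta$ that do not use the other argument of $\&_w$.

**Lemma 7.** For every $w$ and $e$, the set $\theta^{w=e}$ is the net of a proof $\pi^{w=e}$ of $\Gamma^{w=e}$, without Mix.

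*Proof.* We build the proof from the bottom up. On each branch certain bits are *known*: the bit $w$, and those whose $\&$ rule has been applied. A Boolean function is known if the known bits determine it. We use two steps.

*Resolving $P_i$* is allowed when $Q_i$ is known. Apply the corresponding $\oplus$ rule. If this exposes $\&_i$, apply its rule too. If $Q_i=0$, the bit $i$ is known afterwards.

*Splitting* is allowed when $W$ is known. Apply the $\otimes$ rule to $E$, giving the lone $X^\perp$ to the factor prescribed by $W$ and everything else to the other factor. Close the premise containing the lone $X^\perp$ with axioms and, if needed, a $\&$ rule. In the other premise, apply the $\&$ rule of the remaining factor, if present. Afterwards $u$ is known if $W=0$, and $v$ is known if $W=1$.

Once we have split and resolved all four $P_i$, only $N$ and five atoms remain. We finish with $\otimes$ rules and the prescribed axioms. Following a valuation $\rho$ through the resulting proof gives $\lambda(\rho)$.

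It remains to show that all five steps can be performed on every branch. Enter the following list at the line that mentions $w$, and skip any step already performed.

1. If $v$ is known, one of $Q_c,Q_d$ is known to be $0$. Resolve that formula, learning $c$ or $d$.
2. If $u$, $c$ or $d$ is known, one of $Q_a,Q_b$ is known to be $0$. Resolve that formula, learning $a$ or $b$.
3. Suppose $a$ or $b$ is known. If $a=1$ or $b=0$, then $W=0$. If $a=0$, then $Q_b=0$, so resolve $P_b$. If $b=1$, then $Q_a=0$, so resolve $P_a$. In each case $W$ is now known.
4. Split. If $W=1$, then $Q_a=Q_b=0$ and $v$ is known, so every $Q_i$ is known. If $W=0$, then $u$ is known and $Q_c=Q_d=0$. Resolve $P_c$ and $P_d$. The value of $u$ makes one of $Q_a,Q_b$ zero. Resolving that formula reveals the last bit on which the other function depends. ∎

We need the following parts of the definitions of $\mathbf{HCoh}$ and $\mathbf G$ [E1, HS, BHS].

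A hypercoherence is a set, its *web*, with a family of finite nonempty *coherent* subsets that includes the singletons. A morphism from $1$ is a subset of the web all of whose finite nonempty subsets are coherent. Forgetting coherence is a faithful functor to $\mathbf{Rel}$ that preserves the MALL structure. Furthermore:

- In $A\,\&\,B$, a finite set meeting both sides is coherent.
- In $A\otimes B$, a set is coherent when both its projections are.
- In a $⅋$, a finite set is coherent whenever one projection is coherent and is not a singleton.

An object of $\mathbf G(\mathbf{HCoh})$ is a hypercoherence $A$ with arbitrary sets of values $1\to A$ and covalues $A\to\bot$.

- A covalue of $A_0\oplus A_1$ is a pair of covalues.
- A covalue of $A_0\,\&\,A_1$ has the form $y\circ\mathrm{pr}_e$, with $y$ a covalue of $A_e$.
- A morphism $1\to A_1⅋\cdots⅋A_n$ is a value exactly when, for each $k$, contracting it with any covalues of the $A_j$, $j\ne k$, gives a value of $A_k$.

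For an object $\mathcal X$, let $\tau_{\mathcal X}$ be the union of the relational interpretations of the linkings in $\theta$, taken over the web of $\mathcal X$. We verify four properties.

**$\tau_{\mathcal X}$ is a morphism of hypercoherences.** Let $s\subseteq\tau_{\mathcal X}$ be finite and nonempty. Suppose $s$ uses both arguments of $\&_u$ and both arguments of $\&_v$. Then its projection to $E$ is coherent and is not a singleton, so $s$ is coherent.

Otherwise $s$ is contained in the denotation of some $\pi^{u=e}$ or $\pi^{v=e}$. That denotation lives on a full sub-hypercoherence of $⅋\Gamma$, so $s$ is coherent by soundness.

**$\tau_{\mathcal X}$ is a value.** Supply covalues for all conclusions but one. At least one $P_i$ receives a covalue. This covalue has the form
$$(y\circ\mathrm{pr}_e,\ y')=(y,y')\circ(\mathrm{pr}_e\oplus\mathrm{id}),$$
where $(y,y')$ is a covalue of $\mathcal X\oplus\mathcal X$. Applying $\mathrm{pr}_e\oplus\mathrm{id}$ to $\tau_{\mathcal X}$ gives the denotation of $\pi^{i=e}$. So our contraction is a contraction of a proof with covalues. It is a value by soundness of $\mathbf G(\mathbf{HCoh})$.

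**$\tau$ is dinatural.** Unions of linkings are dinatural in $\mathbf{Rel}$, and the forgetful functor is faithful.

**$\tau$ denotes no proof.** Take a web with at least six elements. Given a linking on $\Gamma$, label its six links with distinct elements. The resulting point lies in the interpretation of no other linking. So a proof denoting $\tau$ would have net $\theta$, contrary to Lemma 6.

This proves Theorem B(1). ∎

Pagani and Tranquilli showed that hypercoherent correctness alone does not imply sequentialisability, and asked whether it does when every linking is connected [Pa, Tr]. The set $\theta$ shows that it does not.

### 4.2 A single switching cycle does not suffice

A set $\Lambda$ of linkings *toggles* a $\&$ if it uses both arguments. The graph $\mathcal G_\Lambda$ is the union of the resolutions and links in $\Lambda$, together with *jump* edges. Whenever $\lambda,\lambda'\in\Lambda$ toggle only one $\&$, jumps join that $\&$ to the ends of each link in $\lambda\setminus\lambda'$. A *switching cycle* uses at most one argument or jump edge at each $⅋$ or $\&$.

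Hughes and van Glabbeek [HvG] prove that a set $\theta$ of linkings on a unit-free sequent is the net of a proof without Mix exactly when the following hold.

- **(P1)** Each choice of arguments for all the $\&$'s is compatible with exactly one linking of $\theta$.
- **(P2)** Every $⅋$-switching of every linking of $\theta$ is a tree.
- **(P3)** Every $\Lambda\subseteq\theta$ with $|\Lambda|\ge2$ toggles a $\&$ that lies on no switching cycle of $\mathcal G_\Lambda$.

Their single switching cycle conjecture says that (P3) can be weakened to:

- **(P3⁻)** For every such $\Lambda$ and every switching cycle of $\mathcal G_\Lambda$, the set $\Lambda$ toggles a $\&$ that is not on that cycle.

For the counterexample, take six formulas $P_{j,e}=(X\,\&\,X)\oplus X$ with bits $x_{j,e}$, where $j\in\mathbb Z/3$ and $e\in\{0,1\}$. Call $x_{j,0},x_{j,1}$ *group $j$*. Add the formulas
$$M=(X\,\&_{m_0}X)\oplus\bigl((X\,\&_{m_1}X)\oplus(X\,\&_{m_2}X)\bigr),\qquad N=X^\perp\otimes(X^\perp)^{\otimes6}.$$

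Let $C_j$ be the condition that both bits of group $j+1$ are $0$ and both bits of group $j+2$ are $1$. The three conditions are pairwise incompatible. Define $\lambda(\rho)$ as follows.

- $P_{j,e}$ selects its right summand exactly when $C_j$ holds and $m_j=e$.
- $M$ selects $\&_{m_j}$ if $C_j$ holds, and $\&_{m_0}$ if no $C_j$ holds.
- Every surviving $\&$ follows $\rho$.
- The selected leaf of $M$ is linked to the first leaf of $N$. The selected leaves of the $P_{j,e}$ are linked to the other six, in a fixed order.

Let $\theta'$ be the set of these linkings.

Property (5) holds again. If $x_{j,e}$ is unused, then $C_j$ holds, and $C_j$ does not involve that bit. If $m_j$ is unused, then $C_j$ fails, so $m_j$ has no effect. Condition (P1) follows by changing unused bits one at a time. Each linking is a tree, so (P2) holds.

The set $\theta'$ is not the net of a proof. Every root $\oplus$ is used on both sides, so the last rule would have to introduce $N$. This would make the choices in $M$ independent of those in the $P_{j,e}$. But "$M$ selects $\&_{m_1}$" and "$P_{0,0}$ selects its right summand" each occur, and never together.

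However, fixing any one bit gives the net of a proof, by the method of Lemma 7.

1. Knowing $m_j$ lets us resolve one of $P_{j,0},P_{j,1}$ and learn a bit of group $j$.
2. Knowing a bit of any group falsifies one of the two conditions that involve that group.
3. Once $C_k$ is known to be false, resolve group $k$ and learn its bits. This falsifies a second condition, whose group we also resolve and learn.
4. The third condition depends only on these two groups, so it is known. Resolve $M$, and then the last group.

Now let $\Lambda\subseteq\theta'$ with $|\Lambda|\ge2$. Suppose $\Lambda$ fails to toggle some $\&$. By (5), it then lies in one of the nets just constructed. Suppressing the untoggled $\&$ does not affect switching cycles, so even (P3) holds for $\Lambda$.

Otherwise $\Lambda$ toggles all three $\&$'s of $M$. A switching cycle through a $\&$ must use the edge to its parent. A cycle through both $\&_{m_1}$ and $\&_{m_2}$ therefore uses both argument edges of the inner $\oplus$, and so avoids the edge between the two $\oplus$'s. The root of $M$ has only one other edge, so the cycle misses the root, and hence misses $\&_{m_0}$. Thus no switching cycle contains all three.

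So $\theta'$ satisfies (P1), (P2) and (P3⁻), which proves Theorem B(2). ∎

## 5. Proof of Theorem C

### 5.1 The model

We recall the weighted relational model [DE, LMMP]. Dual formulas have the same web. Units have singleton webs, multiplicatives use products, additives use disjoint unions, and exponentials use finite multisets. All webs are nonempty and countable.

For $x,y\in[0,\infty]^{|A|}$, with $0\cdot\infty=0$, put
$$\langle x,y\rangle=\sum_ax_ay_a,\qquad x^!_m=\prod_ax_a^{m(a)}.$$

A proof denotes an array indexed by the product of the webs of its conclusions. The MALL rules are interpreted by the usual matrix operations. Weakening inserts the empty multiset, and dereliction forms a singleton. Contraction sums over decompositions $m=m_1+m_2$. The promotion of $\pi$ has entries
$$[\![\operatorname{prom}\pi]\!]_{\vec m,[c_1,\dots,c_n]}=\sum_{\vec m=\vec m_1+\dots+\vec m_n}\ \prod_i[\![\pi]\!]_{\vec m_i,c_i}.$$
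Denotations are invariant under cut elimination and expansion of axioms.

Given $F$ and closed sets for the atoms, define $A_F$ by the clauses of §2.2 together with
$$(!A)_F=\{x^!:x\in A_F\}^{\perp\perp}.$$

Every proof denotes a value, by the standard induction [HS]. By (1), a formula $?B$ need only be tested on vectors $y^!$ with $y\in(B^\perp)_F$. On such a test, weakening ignores $y$, dereliction applies $y$, and contraction applies $y^!$ twice. Promotion returns $x^!$, where $x$ is the result of testing the context of its premise. This proves the "only if" direction.

Taking $F=[0,1]$, with subprobability vectors for the atoms, gives probabilistic coherence spaces $\mathrm P(A)$ [DE]. Each is downward closed and closed under countable convex combinations, and satisfies $0<\sup_{x\in\mathrm P(A)}x_a<\infty$ for all $a$. In particular it contains a vector $\varepsilon^A$ whose entries are all positive and finite.

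### 5.2 A linearity lemma

**Lemma 8.** Let $\pi$ prove $\vdash\Gamma,?B$, and let $e\in\{0,1\}$. Suppose every point in the support of $[\![\pi]\!]$ has a multiset of size $e$ in its last coordinate. Then $[\![\pi]\!]$ is the denotation of a proof ending with a weakening ($e=0$) or a dereliction ($e=1$) of $?B$.

*Proof.* Take $\pi$ cut-free with atomic axioms. Every such proof has nonempty support, by induction.

We generalise to any number of *marked* occurrences of $?B$ among the conclusions. The *degree* of a point is the total size of its marked multisets. We claim that if all points of the support have degree $e$, then the conclusion holds after merging the marked occurrences into one. Merging means contraction, or weakening if there are none. We use induction on $\pi$.

- *Axiom or $1$.* Nothing is marked, and $e=0$.
- *Dereliction of a marked formula.* Then $e=1$, and the other marked occurrences have degree $0$ in the premise. Remove them by induction.
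- *Promotion.* The support contains the point with all multisets empty, so $e=0$. If $(\vec m,c)$ is in the support of the premise, then $(\vec m,[c])$ is in that of the conclusion. So the premise has degree $0$. Remove its marked formulas and promote.
- *$\otimes$.* The support is the product of two nonempty supports. So the premises have constant degrees with sum $e$. Apply induction to both, and reapply the rule before the final weakening or dereliction.
- *Any other rule.* Each premise has constant degree $e$, where both ancestors of a contracted marked formula are marked. Apply induction. Then reapply the rule in the same way, unless it weakens or contracts a marked formula. ∎

### 5.3 Generic real vectors

For each formula $B$, choose reals $\alpha_a\ge1$, for $a\in|B|$, that are linearly independent over $\mathbb Q$ and have only finitely many members below any bound. Put
$$\xi^B(t)=(\varepsilon^B_a\,t^{\alpha_a})_a\in\mathrm P(B)\qquad(0<t<1).$$

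Let $c$ be a nonnegative array indexed by $r$-tuples of multisets, and suppose that
$$(t_1,\dots,t_r)\mapsto\langle c,\ \xi^{B_1}(t_1)^!\otimes\dots\otimes\xi^{B_r}(t_r)^!\rangle\tag{6}$$
is finite on $(0,1)^r$. The series converges locally uniformly, and in each variable $-\log t_i$ it is an absolutely convergent Dirichlet series. So the function is continuous and separately real-analytic.

Moreover, **the function (6) determines $c$**. In one variable, distinct multisets $m$ give distinct exponents $\sum_am(a)\alpha_a$, with finitely many below any bound. If two arrays differ, divide the difference of their series by its lowest power and let $t\to0$. For several variables, iterate this argument.

A *scheme* for $\Gamma$ is a proof $\pi$ of $\vdash{?B_1^\perp},\dots,{?B_r^\perp},\Gamma$. Write $\pi(t_1,\dots,t_r)$ for the result of contracting its first $r$ conclusions with the vectors $\xi^{B_i}(t_i)^!$. By soundness, this lies in $[0,1]$ if $\Gamma$ is empty, and in $\mathrm P(A)$ if $\Gamma=A$. There are countably many schemes.

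Fix a countable $K\subseteq[0,\infty)$. Let $\mathcal H$ be the set of all continuous, separately analytic real functions on the cubes $(0,1)^r$. It has the cardinality $\mathfrak c$ of the continuum. Let $\mathcal H_0$ be its countable subset of functions $\kappa-\pi(\vec t)_a$, where $\kappa\in K$, $\pi$ is a scheme for a formula $A$, and $a\in|A|$.

**Lemma 9.** There are formulas $B_\gamma$ and reals $t_\gamma\in(0,1)$, for $\gamma<\mathfrak c$, with the following properties.

(a) For each $B$ and each $q<1$, cofinally many $\gamma$ have $B_\gamma=B$ and $t_\gamma>q$.

(b) Each $h\in\mathcal H$ has a threshold $\delta(h)<\mathfrak c$, equal to $0$ for $h\in\mathcal H_0$, with this property. If $h(t_{\gamma_1},\dots,t_{\gamma_r})=0$ with the $\gamma_i$ distinct, then $h$ remains zero when the arguments with $\gamma_i\ge\delta(h)$ are varied arbitrarily.

*Proof.* Choose pairs $(B_\gamma,q_\gamma)$ so that each pair of a formula and a rational in $(0,1)$ occurs cofinally. Let $\delta$ be zero on $\mathcal H_0$ and injective on the rest of $\mathcal H$.

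At stage $\gamma$, take every $h$ with $\delta(h)\le\gamma$, and substitute rationals or earlier $t_\beta$'s for all arguments but one. This gives fewer than $\mathfrak c$ analytic functions of one variable. Each that is not identically zero has countably many zeros. Choose $t_\gamma\in(q_\gamma,1)$ outside all these zeros. This gives (a).

For (b), treat the indices $\gamma_i\ge\delta(h)$ in decreasing order. Suppose $h$ vanishes whenever the arguments already treated are rational. As a function of the next argument, it is then one of the functions considered at stage $\gamma_i$, and it vanishes at $t_{\gamma_i}$. So it vanishes identically. At the end, pass from rationals to reals by continuity. ∎

Call $\xi^{B_\gamma}(t_\gamma)$ a *constant of sort $B_\gamma$*. Let $D(\Gamma)$ be the set of values of schemes for $\Gamma$ at constants of the appropriate sorts. By contraction, we may assume that the constants used have distinct indices. By weakening, we may add unused ones.

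The sets $D(\Gamma)$ are closed under all the rules, including cut and promotion. Each constant of sort $B$ lies in $D(B)$, by an axiom and a dereliction. Put
$$F=D(\varnothing)\subseteq[0,1].$$

**Lemma 10.**

1. If $\langle y,x_1\otimes\dots\otimes x_n\rangle\in F$ for all constants $x_i$ of sorts $B_i$, then $y\in D(B_1^\perp,\dots,B_n^\perp)$.
2. If $\langle y,x^!\rangle\in F$ for all constants $x$ of sort $B$, then $y\in D(?B^\perp)$.

*Proof.* In case 1, regard $y$ as an array supported on tuples of singleton multisets. In case 2, put $n=1$ and $B_1=B$. Let $g(s_1,\dots,s_n)$ be the function (6) of this array. It is monotone and is at most $1$ at constants. By Lemma 9(a), it is at most $1$ everywhere, so $g\in\mathcal H$.

For each scheme $\pi$ for the empty sequent whose first $n$ sorts are $B_1,\dots,B_n$, put
$$h_\pi(\vec s,\vec t)=g(\vec s)-\pi(\vec s,\vec t).$$
There are countably many such functions, and $\mathfrak c$ has uncountable cofinality. So we can choose distinct indices $\gamma_1,\dots,\gamma_n$, of the right sorts, above all the thresholds $\delta(h_\pi)$.

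Since $g(t_{\gamma_1},\dots,t_{\gamma_n})\in F$, some $h_\pi$ vanishes at $(t_{\gamma_1},\dots,t_{\gamma_n},\vec t\,)$, where $\vec t$ lists the parameters of further constants. Lemma 9(b) gives $g(\vec s)=\pi(\vec s,\vec t\,)$ for all $\vec s$. Since (6) determines its array, contracting $[\![\pi]\!]$ with only the further constants gives exactly the array $y$. This proves case 2.

In case 1, recall that constants have strictly positive entries. So $[\![\pi]\!]$ itself is supported on singletons in its first $n$ coordinates. Apply Lemma 8 to each of them. ∎

### 5.4 End of the proof

Cut gives $D(A^\perp)\subseteq D(A)^\perp$, and Lemma 10(1) gives the reverse inclusion. Thus
$$D(A^\perp)=D(A)^\perp,$$
and every $D(A)$ is closed. Interpret each atom $X$ by $D(X)$. We prove by induction that $A_F=D(A)$ for all $A$.

By duality it suffices to treat $1$, $\otimes$, $\oplus$ and $!$. In these cases $A_F=G^{\perp\perp}$, where $G$ consists respectively of the scalar $1$, tensors of values, injections of values, or vectors $x^!$ with $x$ a value. By induction and closure under the rules, $G\subseteq D(A)$. It remains to see that $G^\perp\subseteq D(A^\perp)$.

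- For $1$, use $G^\perp=D(\varnothing)$ and the $\bot$ rule.
- For $\otimes$, use Lemma 10(1) with $n=2$ and the $⅋$ rule.
- For $\oplus$, use Lemma 10(1) on each component and the $\&$ rule.
- For $!$, use Lemma 10(2).

Now let $x\in A_F=D(A)$ have entries in $K$. Write $x=\pi(t_{\gamma_1},\dots,t_{\gamma_r})$ with distinct indices. Each function $x_a-\pi(\vec t)_a$ lies in $\mathcal H_0$, so Lemma 9(b) gives $\pi(\vec t)=x$ for all $\vec t$. Since (6) determines its array, $[\![\pi]\!]$ is supported on empty multisets in its first $r$ coordinates. Lemma 8 removes these conclusions, leaving a proof of $A$ that denotes $x$. This proves the second assertion of Theorem C.

For the first assertion, suppose $x$ lies in $A_F$ for every focus and every interpretation of the atoms. Then $x\in\mathrm P(A)$, so its entries are finite. Take $K$ to be the set of its entries and apply the second assertion. ∎

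## 6. Limits of the results

The focus in Theorem A is explicit. The single focus in the second half of Theorem C is not: it is built from proofs, using a well-ordering of the continuum. Faithfulness is claimed only for unit-free MALL, since linkings forget where $\bot$ rules are attached.

The additive units cannot be added to either theorem as stated. For any scalar focus $F$, the formula $A=\bot\oplus(1⅋1)$ has a value. Indeed, if $F\neq\varnothing$ then $\bot$ has a value, and if $F=\varnothing$ then every scalar is a value of $1⅋1$. Hence $\top\otimes A$ has a value for every $F$, although it is unprovable without Mix.
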